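\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\E{\mathcal E}
\def\C{\mathcal C}
\def\PP{\mathcal P}
\def\g{\mathfrak g}
\def\fn{\mathfrak n}
\def\fm{\mathfrak m}
\def\fu{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Smooth and topological equivariant principal bundles]{Smooth and topological equivariant principal bundles over toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any toric variety and any Lie group $G$, we classify the $(\CC^*)^n$-equivariant principal $G$-bundles that are holomorphic, real analytic, smooth, or topological with modulus of continuity $O(|\log r|^{-k})$ for all $k$. This condition on the modulus is optimal. Beyond it, the bundles cannot be classified even by countable structures.
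\end{abstract}

\maketitle

\section{Introduction}

Let $T=(\CC^*)^n$, with lattice of $1$-parameter subgroups $N$ and character lattice $M$. Let $X$ be the normal toric variety of a fan $\Xi$; it may be singular or incomplete. Let $G$ be any Lie group. An equivariant principal $G$-bundle over $X$ is a principal $G$-bundle $\E$ with a lift of the $T$-action that commutes with $G$.

Biswas, Dey and Poddar \cite[Theorem 3.2]{BDP1} described the holomorphic and the algebraic bundles of this kind, for $X$ nonsingular and $G$ linear algebraic, by homomorphisms $\rho_\sigma$ attached to the maximal cones. They left the topological case as an open problem. Our aim is to carry their classification as far towards the topological case as it can go.

Call a bundle \emph{tame} if its transition functions and its $T$-action have modulus of continuity $O(|\log r|^{-k})$ for every $k$. H\"older continuous bundles are tame. Theorem \ref{class} classifies the holomorphic, the real analytic, the smooth and the tame bundles, for all $X$ and $G$. Tame bundles are classified up to topological isomorphism. The data are collections $\{\rho_\sigma,p_\sigma\}$, where $\rho_\sigma$ is a homomorphism to $G$ and $p_\sigma$ is a polynomial of bounded degree with values in a nilpotent subalgebra of the Lie algebra $\g$ of $G$. The polynomials vanish in the holomorphic case. In the other cases they are needed, because a bundle over an affine toric variety need not be equivariantly trivial; see Example \ref{ex}.

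It follows that every smooth bundle has a unique real analytic structure (Corollary \ref{reg}). For compact or nilpotent $G$ the answer is particularly simple (Corollary \ref{cpt}). In section \ref{ktd} we express the result by linear algebra on the rays, for vector bundles over nonsingular $X$. A smooth bundle, for instance, is given by two filtrations and an automorphism for each ray.

Section \ref{top} settles the remaining part of the topological problem (Theorem \ref{wild}). For every modulus of continuity that is not tame, there are vector bundles with that modulus whose isomorphism problem is that of bounded sequences modulo null sequences. The same happens for continuous $G$-bundles whenever $X\ne T$ and $\dim G>0$. For compact $G$ the exact threshold is Dini's condition. To conclude that no classification exists in these cases we use a result from Hjorth's theory of turbulence.

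\begin{theorem}\label{hj}\cite[Chapter 3]{Hj}
There is no Borel map from $\RR^\NN$ to the space of countable structures in a countable language under which $y$ and $y'$ have isomorphic images exactly when $y_j-y'_j\to0$.
\end{theorem}

The algebraic theory goes back to Kaneyama \cite{Kan} and Klyachko \cite{Kly}. Since \cite{BDP1} it has been extended to singular varieties \cite{BDP2,BDP3}, recast in terms of buildings \cite{KM}, and carried over to toric stacks \cite{AGP}. The holomorphic case can be reached by the Oka principle of \cite{HK}; we claim no novelty for it and include it because the same proof applies. Topological bundles for the compact torus are treated in \cite{HH}.

The closest work is that of Cui \cite{Cui}, who classified the smooth and the topological vector bundles that are sums of equivariantly trivial line bundles on each chart. Cui and Gholampour \cite{CG} state that all equivariant vector bundles are of this kind. Example \ref{ex} and Theorem \ref{wild} contradict that statement.

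Our local analysis adapts the method of Poincar\'e--Dulac and Sternberg \cite{St}, Levinson's asymptotic integration \cite{Lvn}, and the principle that the normal form of a contraction controls its centralizer \cite{GK}. The smooth normal form is an analogue of Levelt's \cite{Lev}; see \cite{Bis} for holomorphic logarithmic connections in several variables. The examples of section \ref{top} are built from slowly varying functions in Karamata's sense \cite{BGT}.

\section{Distinguished sections}\label{sds}

We identify the open orbit with $T$ and define $\ell:T\to N_\RR$ by $|t^m|=e^{-\langle m,\ell(t)\rangle}$ for $m\in M$. For a cone $\sigma$ we have the affine chart $X_\sigma$, its closed orbit $O_\sigma$, and the stabilizer $T_\sigma$ of that orbit. Choose a projection $\pi_\sigma:T\to T_\sigma$. Then $X_\sigma=A_\sigma\times\ker\pi_\sigma$, where $A_\sigma$ is the closure of $T_\sigma$ in $X_\sigma$.

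\begin{defn}
A map from an open part of an embedded affine variety to a manifold is holomorphic, real analytic or smooth if it is locally the restriction of such a map on the ambient space. A map $\phi$ is \emph{tame} if for each compact set and each $k$ there is $C$ with
$$d(\phi(x),\phi(y))\le C\,\big|\log|x-y|\big|^{-k}$$
for $x,y$ in that set and $|x-y|<1/2$. The letter $\C$ stands for one of these four classes, with $G$ complex in the holomorphic case. An equivariant bundle is of class $\C$ if its transition functions and the action $T\times\E\to\E$ are.
\end{defn}

A \emph{frame} of $\E$ is a point $e$ over $1\in T$. For a local section $s$ define $G$-valued maps $f$ and $c$ by
\begin{equation}\label{fc}
te=s(t)f(t),\qquad t\,s(x)=s(tx)\,c(t,x).
\end{equation}
Here $c$ is the local action function of \cite{BDP1}. For $x\in T$ we have $c(t,x)=f(tx)f(x)^{-1}$. Replacing $s$ by $sh^{-1}$ and $e$ by $eg$ replaces $f$ by $hfg$. Two framed bundles have a unique frame preserving equivariant isomorphism over $T$. In the trivializations it is left multiplication by $f'f^{-1}$.

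Equivariant bundles over $X_\sigma$ are the same as $T_\sigma$-equivariant bundles over $A_\sigma$. So \emph{in the rest of this section $X=X_\sigma$ and $\dim\sigma=n$.} Embed $X$ in an affine space by nonzero generators of $\sigma^\vee\cap M$, and let $o$ be the origin. Fix $a\in T$ with $\ell(a)$ in the interior of $\sigma$. It acts linearly, with norm $\|a\|<1$. The letter $B$ denotes the intersection of $X$ with a small polydisc around $o$. Thus $aB\subset B$, the sets $a^{-j}B$ cover $X$, and $B\cap T$ is connected.

A \emph{character} will mean a continuous homomorphism $\chi:T\to\CC^*$. Write $|\chi|=e^{-\langle\mu_\chi,\ell\rangle}$ with $\mu_\chi\in M_\RR$. Let $\PP_\chi$ be the space of functions $\chi\cdot p(\ell)$ with $p$ a polynomial. The group algebra of the abstract group $T$ acts on functions by $(t\phi)(x)=\phi(tx)$. Let $J_\chi$ be its ideal generated by all $t-\chi(t)$. We use two standard facts.
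\begin{itemize}
\item A continuous function on $T$ is killed by $J_\chi^r$ if and only if it is $\chi\cdot p(\ell)$ with $\deg p<r$. This is Fr\'echet's characterization of polynomials, applied on the universal cover of $T$.
\item A translation invariant space containing a finite sum $\sum\phi_\chi$, with $\phi_\chi\in\PP_\chi$, contains each $\phi_\chi$. It contains $\chi$ if $\phi_\chi\neq0$.
\end{itemize}

\begin{lemma}\label{ext}
Let $\phi=\chi\cdot p(\ell)\ne0$. Then $\phi$ extends with class $\C$ near $o$ if and only if it does so over $X$, and this happens exactly in the following cases.
\begin{enumerate}
\item Holomorphic class: $p$ is constant and $\chi=z^m$ with $m\in\sigma^\vee\cap M$.
\item Real analytic or smooth class: $p$ is constant and $\chi=z^m\bar z^{m'}$ with $m,m'\in\sigma^\vee\cap M$.
\item Tame class: $\mu_\chi\in\sigma^\vee$ and, for the face $\tau(\chi)=\sigma\cap\mu_\chi^\perp$, the character $\chi$ is trivial on $T_{\tau(\chi)}$ and $p$ is invariant under translation by $\tau(\chi)$.
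\end{enumerate}
Moreover, a continuous extension of $\phi$ is locally H\"older.
\end{lemma}

\begin{proof}
The translates of $\phi$ span a finite dimensional space. If $\phi$ extends near $o$, they all extend over a common $B$, so $\phi$ extends over $X$.

In (1) and (2), Taylor's formula gives $\phi=Q+O(|x|^k)$, where $Q$ is a combination of the listed characters. The functions that are $O(|x|^k)$ at $o$ form a translation invariant space, which does not contain $\chi$ if $\|a\|^k<|\chi(a)|$. For such $k$, the function $\phi$ is therefore the $\chi$-component of $Q$. The converse is clear.

Suppose $\phi$ extends continuously. Then so does $\chi$, whence $\mu_\chi\in\sigma^\vee$. Put $\tau=\tau(\chi)$. The extension of $\chi$ has modulus $1$ at the point $A_\tau\cap O_\tau$, so $\chi$ is trivial on its stabilizer $T_\tau$. For $w\in\tau$ and any $v$, the polynomial $s\mapsto p(v+sw)$ has a limit as $s\to\infty$, so it is constant.

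Conversely, assume the conditions in (3). Then $\phi$ is a function on $T/T_\tau$, which is embedded as a closed subtorus by the coordinates $z_i=z^{m_i}$ with $m_i\in\tau^\perp$. We can write $\mu_\chi=\sum\epsilon_im_i$ with all these $\epsilon_i>0$. Hence $\phi$ is a combination of products $\prod|z_i|^{\epsilon_i}\upsilon_i(z_i)(\log|z_i|)^{k_i}$, with unitary characters $\upsilon_i$. These are locally H\"older.
\end{proof}

\begin{lemma}\label{decay}
Let $\mu_\chi$ lie in the interior of $\sigma^\vee$, and let $\phi$ be tame on $T$. If all elements of $J_\chi^r\phi$ extend tamely over $X$, then so does $\phi$.
\end{lemma}

\begin{proof}
By induction we may take $r=1$. Let $\tau\neq0$ be a face of $\sigma$. By induction on $\dim\tau$, assume that $\phi$ extends tamely over $X_\tau\setminus O_\tau$. Choose $b\in T_\tau$ with $\ell(b)$ in the relative interior of $\tau$. It contracts $A_\tau$, and $\lambda=\chi(b)$ has modulus less than $1$.

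Multiply $\phi$ by a compactly supported Lipschitz function on $A_\tau$ that is $1$ near the origin, and call the result $\phi_1$. Then $\alpha=(b-\lambda)\phi_1$ is tame on $X_\tau$, with support bounded in the direction of $A_\tau$. Off $O_\tau$ we have
$$\phi_1(x)=\sum_{j\ge0}\lambda^j\alpha(b^{-j-1}x).$$
The series converges locally uniformly on $X_\tau$. Compare its values at two points at small distance $\delta$ in a compact set. If $\epsilon>0$ is small, the images of these points under $b^{-j-1}$ are at distance $O(\delta^{1/2})$ for $j\le\epsilon|\log\delta|$. These terms contribute $O(|\log\delta|^{-k})$ for each $k$. The others contribute $O(|\lambda|^{\epsilon|\log\delta|})$. So the sum is tame on $X_\tau$.
\end{proof}

Let $\C_o$ be the space of germs at $o$ of complex functions of class $\C$.

\begin{lemma}\label{lin}
Let $\phi$ be of class $\C$ on $B\cap T$, and suppose $J_\chi^r\phi\subset\C_o$ with $r\geq1$. Then near $o$ we have $\phi=\psi+\chi\cdot p(\ell)$, where $\psi\in\C_o$ and $\deg p<2r$.
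\end{lemma}

\begin{proof}
Put $J=J_\chi$ and $\Delta=a-\chi(a)$. We begin with two observations.

(a) Suppose $J^r\phi\subset I\oplus\mathcal D$, where both summands are $T$-stable and some $\nabla\in J$ is bijective on $I$. Then, after subtracting an element of $I$ from $\phi$, we have $J^r\phi\subset\mathcal D$. Indeed, we can arrange $\nabla^r\phi\in\mathcal D$. For $j\in J^r$ we then get $\nabla^rj\phi\in\mathcal D$, so $j\phi$ has no component in $I$.

(b) An equation $\Delta^r\phi=\alpha$ expresses $\phi(x)$ linearly through $\alpha(x)$ and $\phi(ax),\dots,\phi(a^rx)$. So if $\alpha$ is defined on $T$, a solution near $o$ extends uniquely to a solution on $T$. If $\alpha$ is tame on $X$ and a solution is tame near $o$, that solution is tame on $X$.

\emph{The holomorphic, real analytic and smooth classes.} Choose $k$ with $\|a\|^k<|\chi(a)|$. Let $I\subset\C_o$ consist of the restrictions of ambient germs vanishing to order at least $k$ at $o$. For such a germ $\alpha$, each derivative of $\alpha(a^jx)$ is $O(\|a\|^{jk})$. In the analytic cases this estimate holds on a complex neighbourhood. Hence $\Delta$ is bijective on $I$, with inverse
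\begin{equation}\label{inv}
\alpha\longmapsto-\sum_{j\ge0}\chi(a)^{-j-1}\alpha(a^jx).
\end{equation}
By Taylor's formula, $\C_o$ is the direct sum of $I$ and finitely many lines spanned by characters. Apply (a) to $I$, and then to each of these lines other than $\CC\chi$. We reach $J^r\phi\subset\CC\chi$, so $J^{r+1}\phi=0$ as germs. By (b), $\phi$ extends to a continuous function on $T$ killed by $J^{r+1}$. It thus lies in $\PP_\chi$ and has degree at most $r$.

\emph{The tame class.} Extend the germ $\Delta^r\phi$ tamely to $X$ by a cutoff, and extend $\phi$ to $T$ by (b). By (b) again, all elements of $J^r\phi$ are tame on $X$. Let $\tau=\sigma\cap\mu_\chi^\perp$ if $\mu_\chi\in\sigma^\vee$, and $\tau=\sigma$ otherwise. In either case there is $b\in T_\tau$ with $\ell(b)$ in the relative interior of $\tau$ and $|\chi(b)|\ge1$.

The maps $b^j$ converge exponentially fast to a linear retraction of $X$ onto $\overline{O_\tau}$. So the space of tame functions on $X$ is $I\oplus\mathcal D$, where $I$ consists of those vanishing on $\overline{O_\tau}$ and $\mathcal D$ of the $T_\tau$-invariant ones. For $\alpha\in I$ we have $\alpha(b^jx)=O(j^{-k})$ for all $k$, locally uniformly. Since
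\begin{equation}\label{sum}
\sum_{j\ge1}j^d\min(|\log\delta|^{-k},j^{-k})=O(|\log\delta|^{d+1-k})\qquad(k>d+1),
\end{equation}
formula \eqref{inv}, with $b$ for $a$, inverts $b-\chi(b)$ on $I$. By (a) we may assume $J^r\phi\subset\mathcal D$.

If $\chi(t)\ne1$ for some $t\in T_\tau$, then $t-\chi(t)$ is bijective on $\mathcal D$, and (a) reduces us to $J^r\phi=0$.

Otherwise $\chi$ is trivial on $T_\tau$ and $\mu_\chi\in\sigma^\vee$. Write $T=T_\tau\times T'$. Let $J''$ and $J'$ be the analogues of $J$ for these two factors; together they generate $J$. Let $\psi$ be the $T_\tau$-invariant function that equals $\phi$ on $T'$. For $j\in (J')^r$ we have $j\psi=j\phi\in\mathcal D$, since both are invariant and they agree on $T'$. Lemma \ref{decay}, applied to $\overline{O_\tau}$, gives $\psi\in\mathcal D$. Now $\phi-\psi$ is killed by $(J')^r$ and by $(J'')^{r+1}$, hence by $J^{2r}$.
\end{proof}

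Let $\rho:T\to G$ be a homomorphism of class $\C$. Decompose $\g\otimes\CC$ into generalized weight spaces $\g_\chi$ for $\Ad\rho$. In the holomorphic class, decompose $\g$ itself. On $\g_\chi$ we have
$$\Ad\rho(t)=\chi(t)\,e^{D_{\ell(t)}},$$
where the $D_v$ are commuting nilpotent derivations of $\g$, linear in $v\in N_\RR$. Let $\Lambda$ be the set of nontrivial characters that extend over $X$ with class $\C$. They satisfy $|\chi(a)|<1$ and form a semigroup. Define subalgebras
$$\fu=\g\cap\bigoplus_{\chi\in\Lambda}\g_\chi\ \subset\ \fn=\g\cap\bigoplus_{|\chi(a)|<1}\g_\chi .$$

The operators in $\ad\fn$ strictly lower $|\chi(a)|$. So they are nilpotent, and $U=\exp\fn$ is a group, normalized by $\rho(T)$. We write $*$ for the Campbell--Hausdorff product on $\fn$. As $T$ is connected, $\Ad\rho$ fixes the centre of $\g$, so $\ad$ is injective on $\fn$. Hence there is a polynomial map $\Pi:\mathrm{End}\,\g\to\fn$ with $\Pi(\Ad\exp w)=w$ for $w\in\fn$. It follows that \emph{$U$ is closed in $G$, and $\log:U\to\fn$ is the restriction of an analytic map on $G$.}

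\begin{lemma}\label{red}
A bundle of class $\C$ over $X$ has a frame and a section near $o$ for which $f=\exp(Z)\rho$, where $\rho(t)=c(t,o)$ and $Z:B\cap T\to\fn$ is of class $\C$.
\end{lemma}

\begin{proof}
Take any section near $o$ and write $c(t,x)=u_t(x)\rho(t)$, so that $u_t(o)=1$. Let $\theta$ be conjugation by $\rho(a)$. Let $\fm$ be the complement of $\fn$ given by the weights with $|\chi(a)|\geq1$, and put $L=\Ad\rho(a)^{-1}|_\fm$. Then $\|L^j\|=O(j^d)$, where $d=\dim_\RR G$.

Use $y\mapsto U\exp y$, for small $y\in\fm$, as a chart on $U\backslash G$. Right multiplication by $\exp\kappa$ becomes $y\mapsto y+R(\kappa,y)$. Here $R$ is analytic, $R(0,y)=0$, and $R(\kappa,0)=0$ for $\kappa\in\fn$. For small $y_i$ and $\kappa_i$, the equations
\begin{equation}\label{rec}
U\,\theta(\exp y_i)=U\exp(y_{i+1})\exp(\kappa_i)\qquad(i\ge0)
\end{equation}
read $y_i=L(y_{i+1}+R(\kappa_i,y_{i+1}))$. They follow from
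\begin{equation}\label{int}
y_i=\sum_{j\ge i}L^{j-i+1}R(\kappa_j,y_{j+1})\qquad(i\geq 0),
\end{equation}
and they imply \eqref{int} if $L^iy_i\to0$.

Let $W$ be the Banach space of sequences in $\g$ with norm $\sum(1+j)^d|\kappa_j|$. We have $|R(\kappa,y)|\le C|\kappa|$ on a complex neighbourhood of $0$. So the right side of \eqref{int} is an analytic map from a neighbourhood of $0$ in $W\times l^\infty(\fm)$ to $l^\infty(\fm)$, which vanishes for $\kappa=0$. By the implicit function theorem, \eqref{int} has a unique small solution $y(\kappa)$, analytic in $\kappa$. By uniqueness, $\kappa\mapsto y(\kappa)$ commutes with the shift, and $y(\kappa)=0$ if all $\kappa_j$ lie in $\fn$.

The map $x\mapsto\kappa(x)=(\log u_a(a^jx))_j\in W$ vanishes at $o$ and is of class $\C$ near $o$. In the tame class this follows from \eqref{sum}. In the other classes, extend $\log u_a$ to the ambient space, complexified if $\C$ is real analytic; the $j$-th entry and each of its derivatives are then $O(\|a\|^j)$. Put $h(x)=\exp y_0(\kappa(x))$. Then $h(o)=1$, and \eqref{rec} gives $h(ax)u_a(x)\theta(h(x))^{-1}\in U$. After replacing $s$ by $sh^{-1}$, we therefore have $u_a(x)\in U$.

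Now let $t$ range over a compact neighbourhood of $1$, with $x$ close to $o$. Since $t$ commutes with $a$,
$$u_a(tx)\,\theta(u_t(x))=u_t(ax)\cdot\rho(t)u_a(x)\rho(t)^{-1}.$$
So the coordinates $y_i$ of the cosets $Uu_t(a^ix)$ solve \eqref{rec}, with $\kappa_i=\Ad\rho(t)\log u_a(a^ix)\in\fn$. They are $O(i^{-k})$ for every $k$, so they solve \eqref{int} and must vanish. Thus $u_t(x)\in U$.

It follows that the coset $U\rho(x)^{-1}f(x)$ is locally constant on the connected set $B\cap T$. A change of frame makes it equal to $U$.
\end{proof}

For a polynomial map $q:N_\RR\to\fn$ with components $q_\chi$, put
$$\widehat q(t)=\sum_\chi\chi(t)\,q_\chi(\ell(t)).$$
This operation respects $*$. We call $q$ \emph{regular} if it takes values in $\fu$ and
\begin{itemize}
\item $q$ is constant, in the holomorphic, real analytic and smooth classes;
\item each $q_\chi$ is invariant under translation by $\tau(\chi)$, in the tame class.
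\end{itemize}
By Lemma \ref{ext}, $q$ is regular exactly when $\widehat q$ extends with class $\C$.

\begin{defn}\label{datum}
A \emph{local datum} for $\sigma$ is a homomorphism $\rho:T\to G$ of class $\C$ together with a polynomial $p:N_\RR\to\fu$, such that $p(0)=0$ and
$$p^w(v):=p(v+w)*\big(-e^{D_w}p(v)\big)$$
is regular in $v$ for each $w\in N_\RR$. In the holomorphic class we require $p=0$. The \emph{model} of the datum is $f=\exp(\widehat p\,)\rho$. A section of a framed bundle over $X$ is \emph{distinguished} if its function $f$ is a model.
\end{defn}

In the smooth and real analytic classes, the condition is the cocycle identity $p(v+w)=p(w)*e^{D_w}p(v)$. For any $p$, the function $f=\exp(\widehat p\,)\rho$ satisfies
\begin{equation}\label{coc}
f(tx)f(x)^{-1}=\exp\Big(\sum_\chi\chi(t)\chi(x)\,p^{\ell(t)}_\chi(\ell(x))\Big)\rho(t).
\end{equation}
If this extends near $x=o$ for each $t$, then all $p^w$ are regular. Conversely, for a local datum it extends to a map $c$ of class $\C$ on $T\times X$, with $c(t,o)=\rho(t)$. So a model determines its datum, and it defines an action $t(x,g)=(tx,c(t,x)g)$ on $X\times G$. A conjugate $gfg^{-1}$ of a model is a model.

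\begin{lemma}\label{exist}
Every framed bundle of class $\C$ over $X$ has a distinguished section, with $\deg p$ bounded in terms of $\dim G$.
\end{lemma}

\begin{proof}
We may change the frame, since this can be undone by conjugating the model. Start from Lemma \ref{red} and keep $\rho$ fixed. For each $t$, the function
\begin{equation}\label{Z}
Z(tx)*\big(-\Ad\rho(t)Z(x)\big)=\log\big(c(t,x)\rho(t)^{-1}\big)
\end{equation}
is of class $\C$ near $o$. Call $-\log|\chi(a)|$ the level of $\chi$. Level by level, we arrange that near $o$
\begin{equation}\label{goal}
Z_\chi=\chi\cdot p_\chi(\ell),\qquad p_\chi(0)=0,\qquad p_\chi=0\ \text{ if }\chi\notin\Lambda.
\end{equation}

Assume this holds below a given level, and let $\chi$ have that level. The $\chi$-component of \eqref{Z} is
\begin{equation}\label{comp}
Z_\chi(tx)-\Ad\rho(t)Z_\chi(x)+Q_t(x),
\end{equation}
where $Q_t$ is a sum of brackets of components of lower level. Thus $Q_t\in\PP_\chi\otimes\g_\chi$, with degree bounded independently of $t$. Also $Q_t=0$ if $\chi\notin\Lambda$, because $\Lambda$ is a semigroup. The operators $\Ad\rho(t)-\chi(t)$ on $\g_\chi$ commute and are nilpotent. Hence $J_\chi^rZ_\chi\subset\C_o\otimes\g_\chi$, for an $r$ bounded in terms of $\dim G$ and the earlier degrees.

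Lemma \ref{lin} gives $Z_\chi=\psi_\chi+\chi\cdot p_\chi(\ell)$ with $\deg p_\chi<2r$. Let $\psi=\sum\psi_\chi$ and $w=\sum p_\chi(0)$, summed over the given level. Taking real parts if $\C$ is not holomorphic, we may assume that both are $\fn$-valued. Change the section and the frame so that $f$ becomes $\exp(-\psi)f\exp(-w)$. Lower levels are unaffected, and $Z_\chi$ becomes $\chi\cdot(p_\chi(\ell)-e^{D_\ell}p_\chi(0))$. This gives the first two conditions in \eqref{goal}. If $\chi\notin\Lambda$, then \eqref{comp} now lies in $\PP_\chi\otimes\g_\chi$ and extends over $o$, so it vanishes identically by Lemma \ref{ext}. Setting $x=1$ in this identity of exponential polynomials gives the third condition.

After finitely many steps, $f=\exp(\widehat p\,)\rho$ on $B\cap T$. In the holomorphic class each $p_\chi(\ell)$ is holomorphic, so $p=0$. By \eqref{coc}, $(\rho,p)$ is a local datum. The frame preserving isomorphism over $T$ between the given bundle and the bundle of this datum extends over $B$. By equivariance it extends over $X$.
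\end{proof}

\begin{defn}
Two local data, with models $f$ and $f'$, are \emph{related} if
$$f'=\exp(-q(0))\exp(\widehat q\,)\,f$$
for a polynomial $q$ that is regular with respect to $\rho$.
\end{defn}

\begin{lemma}\label{uniq}
Two local data are related if and only if $f'f^{-1}$ extends over $X$ with class $\C$. In the tame class a continuous extension suffices, and in the real analytic class a smooth one suffices.
\end{lemma}

\begin{proof}
One direction is clear. Suppose $h=f'f^{-1}$ extends, and put $g=h(o)$. At $x=o$ the identity $c'(t,x)h(x)=h(tx)c(t,x)$ gives $\rho'=g\rho g^{-1}$. With $p''=\Ad(g^{-1})p'$ we get
$$g^{-1}h=\exp(\widehat{p''})\cdot\rho g^{-1}\rho^{-1}\cdot\exp(-\widehat p\,).$$
Evaluate at $a^j$ and let $j\to\infty$. This shows $\rho(a)^jg^{-1}\rho(a)^{-j}\to1$. For large $j$, the logarithms of these elements form an orbit of $\Ad\rho(a)$ tending to $0$, so they lie in $\fn$. Thus $g^{-1}=\exp w$ with $w\in\fn$.

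Now $g^{-1}h=\exp\widehat q$, where $q(v)=p''(v)*e^{D_v}w*(-p(v))$, and $q(0)=w$. The function $\widehat q=\Pi(\Ad(g^{-1}h))$ extends with the same regularity as $h$. By Lemma \ref{ext}, $q$ is regular.
\end{proof}

\section{Isomorphism classes and admissible collections}

Let $\Xi$ again be arbitrary. A local datum for $\sigma\in\Xi$ means one for the $T_\sigma$-variety $A_\sigma$. We view its model as a function on $T$ through $\pi_\sigma$.

Local data can be restricted to a face $\delta$ of $\sigma$. Write $\fu=\fu_0\oplus\fu_1$, where the subalgebra $\fu_0$ collects the weights trivial on $T_\delta$ and the ideal $\fu_1$ collects the others. Factor $p=p_1*p_0$ accordingly. For $v,w$ in the span of $\delta$, regularity gives $p_0^w(v)=p_0(w)$. So $\rho_1=\exp(p_0(\ell))\rho$ is a homomorphism on $T_\delta$. For $t\in T_\delta$, the operator $e^{\ad p_0(\ell(t))}e^{D_{\ell(t)}}$ is unipotent and commutes with the semisimple part of $\Ad\rho(t)$. Hence $\rho_1$ and $\rho|_{T_\delta}$ have the same generalized weight spaces, and $f|_{T_\delta}=\exp(\widehat{p_1})\rho_1$. The weights of $\fu_1$ and the function \eqref{coc} extend over $A_\delta$. So $(\rho_1,p_1)$ is a local datum for $\delta$, which we call the \emph{restriction} of $(\rho,p)$.

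\begin{defn}
An \emph{admissible collection} $\{\rho_\sigma,p_\sigma\}$ of class $\C$ consists of a local datum for each maximal cone, such that for any two maximal cones $\sigma,\tau$ the restrictions to $\sigma\cap\tau$ are related. Two collections, with models $f_\sigma$ and $f'_\sigma$, are \emph{equivalent} if there is $g\in G$ such that $gf'_\sigma g^{-1}$ is related to $f_\sigma$ for all $\sigma$.
\end{defn}

\begin{theorem}\label{class}
Let $X$ be any toric variety and $G$ any Lie group. Let $\C$ be the real analytic, smooth or tame class, or the holomorphic class if $G$ is complex. Then distinguished sections induce a bijection from the isomorphism classes of $T$-equivariant principal $G$-bundles of class $\C$ over $X$ to the equivalence classes of admissible collections of class $\C$. Each equivalence class has a member whose polynomials have degree bounded in terms of $\dim G$.
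\end{theorem}

\begin{proof}
Let $f,f'$ be models for two cones with a common face $\delta$, and let $h=f'f^{-1}$. We have
\begin{equation}\label{heq}
h(tx)=c'(t,x)\,h(x)\,c(t,x)^{-1}.
\end{equation}
Since $X_\delta=A_\delta\times\ker\pi_\delta$, the map $h$ extends over $X_\delta$ if and only if $h|_{T_\delta}$ extends over $A_\delta$. By Lemma \ref{uniq}, this holds if and only if the restrictions to $\delta$ are related.

Given $\E$, choose a frame $e$. Lemma \ref{exist} gives a distinguished section over each $A_\sigma$, which we extend to $X_\sigma$ by the action of $\ker\pi_\sigma$. By \eqref{fc} the transition functions are $f_\tau f_\sigma^{-1}$ on $T$. So the resulting collection is admissible.

Conversely, take an admissible collection. The maps $f_\tau f_\sigma^{-1}$ extend over $X_\sigma\cap X_\tau$. They satisfy the cocycle condition and \eqref{heq} on $T$, hence everywhere by continuity. They therefore glue the equivariant bundles $X_\sigma\times G$ to a bundle with the given collection.

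Finally, let $(\E,e)$ and $(\E',e')$ have models $f_\sigma$ and $f'_\sigma$. An equivariant isomorphism over $T$ sends $e$ to $e'g^{-1}$ for some $g\in G$, and every $g$ occurs. In the chart $\sigma$ it is given by $f'_\sigma g^{-1}f_\sigma^{-1}$. It extends over $X$ if and only if $gf'_\sigma g^{-1}$ is related to $f_\sigma$ for all $\sigma$. So the correspondence is well defined and injective.
\end{proof}

\begin{corollary}\label{reg}
Every smooth equivariant bundle is isomorphic to a real analytic one, and smooth equivariant isomorphisms of real analytic bundles are real analytic. Every tame bundle is isomorphic to a locally H\"older one, and continuous equivariant isomorphisms of tame bundles are tame.
\end{corollary}

\begin{proof}
The smooth and real analytic classes have the same admissible collections. In the tame class, the glued bundle is locally H\"older by Lemma \ref{ext}, \eqref{coc} and \eqref{heq}. The claims about isomorphisms follow from Lemma \ref{uniq}.
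\end{proof}

\begin{remark}
In the holomorphic class we recover the collections of \cite{BDP1}, with their cocycle $P(\tau,\sigma)$ normalized to $1$ by the frame. Two homomorphisms are related when they are conjugate under $\exp\fu$. If $G$ is linear algebraic, all transition functions and isomorphisms are algebraic on $T$ and holomorphic, hence regular by normality. So the algebraic classification is the same.

Our equivalence is coarser than the one printed in \cite{BDP1}, which allows only constant changes of section; compare \cite{KM}. This is necessary. On $\mathbb P^1$ take $G=\mathrm{GL}(2,\CC)$ and both homomorphisms equal to $\mathrm{diag}(t,1)$. Constant changes move $P\in G$ only within its double coset for the diagonal torus, whereas the bundle depends only on its double coset for two Borel subgroups.
\end{remark}

\begin{corollary}\label{cpt}
Let $G$ be compact or nilpotent. Then the tame, the smooth and the real analytic bundles are all classified by families of continuous homomorphisms $\rho_\sigma:T_\sigma\to G$ that agree on common faces, up to simultaneous conjugation. For nonsingular $X$, such a family consists of one homomorphism $\CC^*\to G$ for each ray, where two of them commute if their rays span a cone.
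\end{corollary}

\begin{proof}
All weights of $\Ad\rho_\sigma$ are unitary, so $\fu=0$.
\end{proof}

\begin{example}\label{ex}
On $\mathbb P^1\times\mathbb P^1$, attach to the two upper and the two lower quadrants the models
$$f_\pm(t)=\begin{pmatrix}t_2^{\pm1}&0\\0&1\end{pmatrix}\begin{pmatrix}1&\log|t_1|\\0&1\end{pmatrix}.$$
They define a real analytic vector bundle, with diagonal action over all four fixed points. Over $\CC^2$ we have
$$c(t,z)=\begin{pmatrix}t_2&t_2z_2\log|t_1|\\0&1\end{pmatrix}.$$
The group $\CC^*\times1$ acts trivially on the fibre over $(0,0)$ and nontrivially on the fibre over $(0,1)$. So the bundle is not equivariantly trivial over $\CC^2$, even topologically. The difficulty in \cite[Section 3]{CG} lies in Step 3 of the proofs, which uses $c(tt',x)=c(t,x)c(t',x)$ in place of $c(tt',x)=c(t,t'x)c(t',x)$.
\end{example}

\section{Klyachko type description}\label{ktd}

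In this section $X$ is nonsingular, and we consider complex vector bundles with fibre $V$ over $1\in T$. Filtrations are decreasing and run from $V$ to $0$. A family of filtrations is \emph{split} if all their steps are spanned by subsets of one basis. A morphism of the data below is a linear map compatible with all the given structures.

\begin{theorem}\label{sm}
The category of smooth equivariant vector bundles over $X$ is equivalent to the following one. An object is a finite dimensional space $V$ with two $\mathbb Z$-filtrations $F_\eta,F'_\eta$ and an automorphism $S_\eta$ for each ray $\eta$. For the rays of any one cone, the filtrations form a split family, and the automorphisms commute and preserve all these filtrations.
\end{theorem}

\begin{theorem}\label{tm}
The category of tame equivariant vector bundles over $X$, with continuous equivariant morphisms, is equivalent to the following one. An object is a finite dimensional space $V$ with, for each ray $\eta$, an $\RR$-filtration $F_\eta$ and a continuous graded representation $\theta_\eta$ of $\CC^*$ on $\gr_\eta V$ whose eigenvalues have modulus $1$. For the rays of any one cone:
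\begin{enumerate}
\item the $F_\eta$ form a split family;
\item $\theta_\eta$ preserves the filtration of $\gr_\eta V$ induced by each $F_{\eta'}$;
\item $\theta_\eta$ and $\theta_{\eta'}$ commute on $\gr_{\eta'}\gr_\eta V=\gr_\eta\gr_{\eta'}V$.
\end{enumerate}
\end{theorem}

Klyachko's holomorphic bundles are those with $S_\eta=1$ and $F'_\eta$ trivial.

For both theorems it is enough to work on $\CC^d$, with torus $T_1\times\dots\times T_d$. We specify a shape for $f:T\to\mathrm{GL}(V)$, preserved by restriction to coordinate subtori, and read off the data of the $i$-th ray from $f|_{T_i}$. We then check:
\begin{enumerate}
\item[(a)] every bundle has an $f$ of this shape;
\item[(b)] all data arise from an $f$ of this shape;
\item[(c)] if $\varphi:V\to V'$ is a morphism of data, then $f'(tz)\varphi f(z)^{-1}$ extends over $T\times\CC^d$; and if $f'\varphi f^{-1}$ extends over $\CC^d$, then $\varphi$ is a morphism of data.
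\end{enumerate}
Indeed, (c) with $\varphi=1$ shows that each $f$ of this shape defines a bundle. For $d=1$ it shows that the data of a ray do not depend on choices. Applied to common faces, it shows that the local bundles glue. It also gives full faithfulness.

For a model $\exp(\widehat p\,)\rho$, write $\rho=\rho_s\exp\nu(\ell)$. Here $\rho_s$ acts by $\chi$ on the generalized weight space $V_\chi$, and $\nu$ is linear with nilpotent values. Then
\begin{equation}\label{shape}
f=\rho_s\cdot\exp p(\ell)\exp\nu(\ell),
\end{equation}
and $p$ maps $V_\chi$ into the sum of the $V_{\chi\lambda}$ with $\lambda\in\Lambda$.

\begin{proof}[Proof of Theorem \ref{sm}]
The shape is $f=\rho_s\,b$, where $\rho_s$ is a diagonalizable representation and $b(z)=\prod|z_i|^{2\nu_i}$. The $\nu_i$ are commuting nilpotent operators that map each $V_\chi$ into the sum of the $V_{\chi\lambda}$ with $\lambda\in\Lambda\cup\{1\}$.

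Every character is uniquely $\prod z_i^{k_i}\bar z_i^{k_i'}|z_i|^{2\alpha_i}$ with $k_i,k_i'\in\mathbb Z$ and $0\le\mathrm{Re}\,\alpha_i<1$. Let $F_i$ and $F_i'$ be the decreasing filtrations defined by the gradings $k_i$ and $k_i'$. Regard $\alpha_i$ as a diagonalizable operator. It commutes with all $\nu_j$. Put $S_i=\exp(2\pi\sqrt{-1}(\alpha_i+\nu_i))$. Then $\alpha_i$ and $\nu_i$ are recovered functorially from the Jordan decomposition of $S_i$.

For (a), the cocycle identity for $p$ says that the unipotent factor $\exp p(\ell)\exp\nu(\ell)$ in \eqref{shape} is a homomorphism.

For (b), decompose $V$ into the joint generalized eigenspaces of the $S_i$. This is a decomposition of multifiltered spaces, and the filtrations are split on each summand by the Krull--Schmidt theorem. A splitting defines $\rho_s$, and the unipotent parts of the $S_i$ define $b$.

For (c), a morphism of data satisfies $f'(tz)\varphi f(z)^{-1}=\rho'_s(tz)b'(t)\varphi\rho_s(z)^{-1}$, which is polynomial in $z,\bar z$. Conversely, the $(\chi',\chi)$ block of $f'\varphi f^{-1}$ is $\chi'/\chi$ times the same block of $b'\varphi b^{-1}$, and the latter is a polynomial in $\ell$. If all blocks extend smoothly, Lemma \ref{ext} gives $b'\varphi b^{-1}=\varphi$, and $\varphi_{\chi'\chi}=0$ unless $\chi'/\chi\in\Lambda\cup\{1\}$. So $\varphi$ is a morphism of data.
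\end{proof}

\begin{proof}[Proof of Theorem \ref{tm}]
Let $\mathcal U$ be the ring $\sum\PP_\chi$, summed over unitary $\chi$. The shape is $f(z)=|z|^Hb(z)$, where $|z|^H$ acts on a grading $V=\bigoplus_{\mu\in\RR^d}V_\mu$ by $|z|^\mu=\prod|z_i|^{\mu_i}$. Let $F_i$ be the decreasing filtration defined by $\mu_i$. We require that $b(1)=1$, that $b^{\pm1}$ have entries in $\mathcal U$, that $b$ preserve all $F_i$, and that
\begin{equation}\label{gr}
\gr_ib(zt)=\gr_ib(z)\,\gr_ib(t)\qquad(z\in T,\ t\in T_i).
\end{equation}
Put $\theta_i=\gr_ib|_{T_i}$. Conditions (1) and (2) are clear. Condition (3) follows by applying \eqref{gr} to $b(t_it_j)$ for $i$ and for $j$.

We use the following case of Lemma \ref{ext}. Suppose $\phi\in\mathcal U$ and $|t|^s\phi(t)$ has a limit as $t\to0$ in $T_i$. Then $\phi|_{T_i}$ is zero if $s<0$ and constant if $s=0$.

For (a), let $|z|^H$ be the modulus of $\rho_s$ in \eqref{shape}. Only \eqref{gr} needs proof. Since $f(zt)f(t)^{-1}$ has a limit as $t\to0$ in $T_i$, the map $\gr_i(b(zt)b(t)^{-1})$ is independent of $t$, as required.

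For (c), the $(\mu',\mu)$ block of $f'(tz)\varphi f(z)^{-1}$ is $|t|^{\mu'}|z|^{\mu'-\mu}$ times the same block of $b'(tz)\varphi b(z)^{-1}$. If $\varphi$ is a morphism of data, the latter block vanishes unless $\mu'\ge\mu$ coordinatewise. By \eqref{gr} it is independent of $z_i$ when $\mu'_i=\mu_i$. So all blocks are locally H\"older. Conversely, suppose $f'\varphi f^{-1}$ extends continuously, and restrict to $T_i$. The blocks with $\mu_i'<\mu_i$ vanish, so $\varphi$ preserves $F_i$. Those with $\mu'_i=\mu_i$ are constant, so $\gr_i\varphi$ intertwines $\theta_i$ and $\theta'_i$.

For (b), choose a grading $V=\bigoplus V_\mu$ that splits the filtrations, and use it to identify all associated graded spaces with $V$. For $K\subset\{1,\dots,d\}$, the $\theta_i$ with $i\in K$ induce a representation $\theta_K$ of $T_K=\prod_{i\in K}T_i$ on the graded space of the filtrations $(F_i)_{i\in K}$. We define the blocks $b_{\mu'\mu}$ for $\mu'\geq\mu$ by descending induction on $\mu$; the other blocks are zero. Let $K=\{i:\mu_i'=\mu_i\}$. If $\mu'=\mu$, put $b_{\mu\mu}=(\theta_K)_{\mu\mu}$. Otherwise put
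$$b_{\mu'\mu}(z't)=\sum_{\mu<\kappa\le\mu'}b_{\mu'\kappa}(z')\,\theta_K(t)_{\kappa\mu}\qquad(z'\in T_{K^c},\ t\in T_K).$$
In particular $b_{\mu'\mu}(z')=0$.

Truncating $\theta_K$ to the indices $\mu\le\kappa\le\mu'$ gives a representation $\theta$. The row $\beta=(b_{\mu'\kappa})_{\mu\le\kappa\le\mu'}$ satisfies $\beta(z't)=\beta(z')\theta(t)$: in the entry $\mu$ by definition, and in the other entries by the blocks of \eqref{gr} already established. Hence $\beta(zt)=\beta(z)\theta(t)$ for all $z\in T$ and $t\in T_K$. This gives the $(\mu',\mu)$ block of \eqref{gr}. Finally $b(1)=1$, and $b$ is block triangular with representations on the diagonal, so $b^{\pm1}$ have entries in $\mathcal U$.
\end{proof}

\section{General topological bundles}\label{top}

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. A bundle has modulus $\omega$ if its transition and local action functions locally have modulus of continuity $O(\omega)$. Isomorphisms in this section are continuous and equivariant.

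\begin{defn}
A \emph{wild family} consists of continuous equivariant bundles $\E_y$, for $y\in[0,1]^\NN$, whose transition and local action functions depend continuously on $y$. We require that no $\E_y$ be isomorphic to a tame bundle, and that
$$\E_y\cong\E_{y'}\iff y_j-y_j'\to0.$$
\end{defn}

A wild family has no Borel complete invariant with values in countable structures up to isomorphism. In particular, it cannot be classified by countably many Borel numerical invariants. This follows from Theorem \ref{hj}, because the map
$$\RR^\NN\to[0,1]^{\mathbb Z\times\NN},\qquad x\mapsto\big(\min(1,\max(0,x_j-i))\big)_{i,j},$$
preserves and reflects the property of differing by a null sequence.

\begin{theorem}\label{wild}
Let $X\ne T$.
\begin{enumerate}
\item If $\dim G>0$, there is a wild family of $G$-bundles over $X$. If $X$ is nonsingular, it can be chosen with any given modulus that is not Dini.
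\item Let $X$ be nonsingular, and let $\omega$ be a modulus that is not $O(|\log r|^{-k})$ at $0$, for some integer $k\geq1$. Then there is a wild family of vector bundles of rank $k+1$ and modulus $\omega$.
\item If $G$ is compact, every bundle with a Dini modulus is isomorphic to a tame one, and so is classified by Corollary \ref{cpt}.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) together. For singular $X$ in (1), pick any modulus $\omega$ that is not Dini.

\emph{The functions.} Fix a smooth $\beta:\RR\to[0,1]$ with support in $(1/2,1)$ and maximum $1$. In case (1), convolve $\omega(e^{-u})$ with a compactly supported mollifier to get $w(u)$. By concavity, $w$ is comparable to $\omega(e^{-u})$, and $w'=O(w)$. Also $\int_0^\infty w=\infty$. Put $\beta_j(u)=\beta(\int_0^uw-j)$. In case (2), choose $u_j\ge1$ with $u_{j+1}\ge2u_j$ and $\omega(e^{-u_j})\ge u_j^{-k}$, and put $\beta_j(u)=\beta(u/u_j)$.

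In both cases the $\beta_j$ have disjoint supports tending to $+\infty$. Define
$$F_y=\sum_j(y_j\beta_{2j}+\beta_{2j+1}).$$
With $k=1$ in case (1), we have, uniformly in $y$,
\begin{equation}\label{est}
|F_y^{(k)}|+|F_y^{(k+1)}|\le C\omega(e^{-u}),\qquad \lim_{u\to\infty}F_y^{(i)}(u)=0\quad(1\le i\le k).
\end{equation}
The function $\epsilon(z)=F_y^{(k)}(-\log|z|)$ on $\CC$ satisfies $|\epsilon|\le C\omega(|z|)$ and $|\nabla\epsilon|\le C\omega(|z|)/|z|$. So it has modulus $O(\omega)$. To see this, use the first bound when $2|z-z'|\ge\max(|z|,|z'|)$. Otherwise use the second, and the fact that $\omega(r)/r$ is nonincreasing.

\emph{The bundles.} In case (1), choose $\xi\in\g$ such that $s\mapsto\exp s\xi$ is injective on $[-1,1]$. Put $\Gamma_y=\exp(F_y\xi)$ and $\gamma=1$. In case (2), let $D$ be the upper triangular nilpotent Jordan block of size $k$, and let $\phi_y$ be the column $(F_y,F_y',\dots,F_y^{(k-1)})$. Let $\xi$ be the matrix unit $E_{1,k+1}$, and put
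$$\Gamma_y(u)=\begin{pmatrix}e^{uD}&\phi_y(u)\\0&1\end{pmatrix},\qquad\gamma(u)=\begin{pmatrix}e^{uD}&0\\0&1\end{pmatrix}.$$
In either case $\Gamma_y(u+s)\Gamma_y(u)^{-1}$ is a smooth function of $s$ and of
$$\phi_y(u+s)-e^{sD}\phi_y(u)=\int_0^se^{(s-r)D}e_k\,F_y^{(k)}(u+r)\,dr,$$
where $e_k$ is the last basis vector, and $D=0$, $\phi_y=F_y$ in case (1). Hence $f(z)=\Gamma_y(-\log|z|)$ has a local action function $c_y$ of modulus $\omega$ on $\CC^*\times\CC$.

Fix a ray $\eta$. If $X$ is nonsingular, let $z_\sigma\in M$ be an equation on $X_\sigma$ of the divisor of $\eta$, with $z_\sigma=1$ if $\eta\not\subset\sigma$. Put $f_\sigma=\Gamma_y(-\log|z_\sigma|)$. The local action functions are $c_y(z_\sigma(t),z_\sigma(x))$, and the transition functions are $c_y(z_\tau/z_\sigma,z_\sigma)$. This defines $\E_y$, with modulus $\omega$.

If $X$ is singular, let $\delta_\sigma=\sum|z^m|$, summed over monomial generators of the ideal of $X_\sigma\setminus T$. These functions are locally comparable on overlaps. Patch them to a function $\delta$ by a partition of unity. Then $\log\delta(tx)-\log\delta(x)$ is bounded near each point of $T\times X$. Put $f=\Gamma_y(-\log\delta)$. Since $F_y'\to0$, the function $f(tx)f(x)^{-1}$ extends continuously by $1$ over $X\setminus T$. It defines an action on $\E_y=X\times G$.

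In both constructions, continuity in $y$ follows from \eqref{est}.

\emph{Isomorphisms.} The map $\Gamma_y\gamma^{-1}$ equals $1$ outside the supports of the $\beta_j$, and it differs from $\exp(F_y\xi)$ by $o(1)$ as $u\to\infty$. If $y_j-y'_j\to0$, then $\Gamma_{y'}\Gamma_y^{-1}\to1$, so $\E_y\cong\E_{y'}$.

Conversely, restrict an isomorphism to $A_\eta\cong\CC$. We find $g$ such that $\Gamma_{y'}(u)g\Gamma_y(u)^{-1}$ converges as $u\to\infty$. Between the supports this expression is $\gamma(u)g\gamma(u)^{-1}$. In case (2) that is a polynomial in $u$, which must then be constant. So in both cases $g$ commutes with $\gamma$, and
$$\exp(F_{y'}(u)\xi)\,g\,\exp(-F_y(u)\xi)\longrightarrow g.$$
The bumps of odd index show that $g$ commutes with $\exp s\xi$ for $0\le s\le1$. The maxima of the bumps of even index then give $\exp((y'_j-y_j)\xi)\to1$. Hence $y'_j-y_j\to0$.

Suppose $\E_y$ were isomorphic to a tame bundle. Over the origin of $A_\eta$ the action is $\gamma(-\log|t|)$, so $\fu=0$, and a model on $A_\eta$ is conjugate to this homomorphism. Thus $\Gamma_yg\gamma^{-1}$ would converge for some $g$. As above $g$ commutes with $\gamma$, so $\exp(F_y\xi)$ would converge. It does not. This proves (1) and (2).

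For (3), work on $A_\sigma$ with the notation of section \ref{sds}, and give $G$ a bi-invariant metric. Put $\rho(t)=c(t,o)$ and $h_j(x)=\rho(a)^{-j}c(a^j,x)$. Then
$$d(h_{j+1}(x),h_j(x))=d(c(a,a^jx),\rho(a))=O(\omega(\|a\|^j)).$$
By Dini's condition, $h_j$ converges uniformly on $B$ to a continuous $h$. Moreover
$$h_j(tx)c(t,x)h_j(x)^{-1}=\rho(a)^{-j}c(t,a^jx)\rho(a)^j\longrightarrow\rho(t).$$
So the section $sh^{-1}$ has local action function $\rho$, and it extends over $X_\sigma$ by equivariance. After normalizing at the frame, each $f_\sigma$ is a homomorphism, hence a model. The transition functions between these models are continuous, so they are tame by Lemma \ref{uniq} and \eqref{heq}.
\end{proof}

Thus, on a nonsingular $X\neq T$, Theorem \ref{class} covers the bundles of modulus $\omega$ for all Lie groups if and only if $\omega(r)=O(|\log r|^{-k})$ for every $k$. On an arbitrary $X$, it covers all continuous $G$-bundles if and only if $X=T$ or $G$ is discrete.

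\end{document}
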